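\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\qH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\eev}{{\bar 0}}
\newcommand{\ood}{{\bar 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ET}{ET}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}

\title[Real modules and trace forms]{Irreducible real modules of Lie superalgebras and the signature of the trace form}
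\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Sahi, Salmasian and Serganova, of irreducible finite dimensional modules of real Lie superalgebras. The problem is to find the division superalgebra of endomorphisms of each such module. We read it off from the signature of a trace form. This signature is multiplicative under tensor products and can be evaluated on the highest weight space, and these two properties cover every case of the classification. In particular, one computation treats the basic and the queer Lie superalgebras, with an arbitrary Borel subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible representation of a real Lie algebra is of real, complex or quaternionic type. The problem of deciding the type from the highest weight was solved by \'E.~Cartan~\cite{Cartan} and Iwahori~\cite{Iwahori}. A modern account is~\cite{Onishchik}, and Tits~\cite{Tits} treated reductive groups over any field. For Lie superalgebras there are ten types, one for each real division superalgebra~\cite{Wall}. Hayashi~\cite{Hayashi} studied them for algebraic supergroups by Galois descent. Sahi, Salmasian and Serganova~\cite{SSS} then determined them for a large collection of real Lie superalgebras, which contains all the simple ones.

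The proof in~\cite{SSS} is the only one we know in this generality. It keeps track of the even and odd antilinear symmetries of a module, and each construction calls for its own argument. The symmetries are matched with the ten types case by case. They are followed through tensor products over $\C$ and over $\mathrm Q(1)$, analysed on $W'\otimes W''$ for realified algebras, and lifted to induced modules. The algebras $\g{sl}(2|2)$ and $\g{psl}(2|2)$ need an appendix.

In this paper we replace these arguments by the computation of one number, the signature of a trace form. It depends only on the associative algebra that acts on the module, so no antilinear map ever has to be constructed.

\subsection{Main results}
Lie superalgebras and modules are finite dimensional, and modules are $\mathbb Z_2$-graded. Let $\g g$ be a complex Lie superalgebra, $\tau$ an antilinear involution of $\g g$, and $\g g^\R$ its fixed subalgebra. For a $\g g$-module $W$, we write $\Pi W$ for its parity change, and $\overline W$ for $W$ with the opposite complex structure and the same action of $\g g^\R$.

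Let $W$ be irreducible, and let $V\subseteq W$ be an irreducible $\g g^\R$-submodule. The commutant of $\g g^\R$ in $\End_\R(V)$, taken without Koszul signs, is a division superalgebra. Its isomorphism class is the \emph{endotype} $\ET(W)$. The ten possibilities are denoted $0_\C,1_\C,0_\R,\dots,7_\R$; see Table~\ref{tab}. The next two definitions are those of~\cite{SSS}.

\begin{dfn}\label{dfn:types}
The Lie superalgebras of \emph{basic type} are the simple Lie algebras, $\g{gl}(m|n)$, $\g{sl}(m|n)$, $\g{psl}(m|n)$, $\g{osp}(m|2n)$, and the exceptional ones $G(2|1)$, $F(3|1)$, $D(2|1,\alpha)$. Those of \emph{type $\mathbf Q(n)$} are $\g q(n)$, $\g{sq}(n)$, $\g{pq}(n)$, $\g{psq}(n)$. Those of \emph{type $\mathbf P(n)$} are $\g{pe}(n)$, $\g{spe}(n)$. Those of \emph{Cartan type} are $\mathbf W(n)$, $\mathbf S(n)$, $\mathbf H(n)$ and, for even $n$, $\tilde{\mathbf S}(n)$.
\end{dfn}

\begin{dfn}\label{dfn:M}
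The collection $\mathcal M$ is generated by the real forms of the algebras above, the real Lie algebras, and the complex Lie superalgebras viewed as real ones, under three rules.
\begin{itemize}
\item[(i)] Direct sums of members are members.
\item[(ii)] $\g g^\R$ is a member if its quotient by the common kernel of its irreducible modules is one.
\item[(iii)] $\g g^\R$ is a member if the centralizer of some hyperbolic element is one. Here $x_\circ\in\g g^\R_\eev$ is \emph{hyperbolic} if $\mathrm{ad}_{x_\circ}$ is diagonalizable over $\R$.
\end{itemize}
\end{dfn}

\begin{thm}[Sahi--Salmasian--Serganova]\label{thm:main}\leavevmode
\begin{itemize}
\item[\rm(i)] The assignment $W\mapsto V$ identifies the conjugation orbits of irreducible $\g g$-modules with the irreducible $\g g^\R$-modules, up to isomorphism. We have $W=V\oplus iV$ if $\ET(W)\in\{0_\R,1_\R,7_\R\}$, and $W=V$ otherwise.
\item[\rm(ii)] For $\g g^\R\in\mathcal M$, the endotypes are given by explicit rules. For basic type and type $\mathbf Q(n)$, Theorem~\ref{thm:hw} computes them from the highest weight with respect to an arbitrary Borel subalgebra. For type $\mathbf P(n)$ and Cartan type they are given by Theorem~\ref{thm:cartan}, and for realified algebras by Theorem~\ref{thm:realified}. Theorems~\ref{thm:sum} and~\ref{thm:reduction} and Subsection~\ref{subsec:reductive} reduce the rest of $\mathcal M$ to these cases and to reductive Lie algebras, which Theorem~\ref{thm:hw} also covers.
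\end{itemize}
\end{thm}

The proof rests on one formula. Suppose that $\overline W\cong W$ up to parity, let $A$ be the image of $U(\g g)$ in $\End_\C(W)$, and let $e\in A$ be any nonzero even idempotent. Let $s_0$ and $s_1$ be the signatures of the Hermitian form $\tr(\tau(x)y)$ on the even and odd parts of $\tau(e)Ae$. Then
\begin{equation}\label{eq:key}
\ET(W)=k_\R,\qquad\text{where}\quad \arg(s_0-is_1)=\frac{k\pi}4 .
\end{equation}
The choice $e=1$ settles direct sums, realified algebras and Clifford algebras (Section~\ref{sec:tensor}). The projection onto the highest weight space, or its parabolic analogue, settles the remaining cases (Sections~\ref{sec:red}--\ref{sec:cartan}). For basic Lie superalgebras the space $\tau(e)Ae$ is then a line, and the four endotypes $0_\R,2_\R,4_\R,6_\R$ record its parity and the sign of the form on it.

We also recover the formula of~\cite{SSS} involving Kostant's cascade. It needs a correction when the Cartan subalgebra is not maximally split; see Remark~\ref{rmk:correction}.

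\subsection*{Sources}
The classification, the quantities $\lambda_{\mathsf B}$, $D_\lambda$, $c_\lambda$, the identity~\eqref{eq:TT} and the use of the cascade come from~\cite{SSS}, but no result of that paper is assumed. The bijection in Theorem~\ref{thm:main}(i) is classical descent, as in~\cite{Iwahori,Hayashi}, and the element $z$ of Section~\ref{sec:hw} is essentially the cocycle of~\cite{Tits}. Signatures of trace forms of central simple algebras are well known~\cite{Lewis}. For finite groups, a multiplicative Frobenius--Schur indicator with values in the eighth roots of unity was defined by Ichikawa and Tachikawa~\cite{IT}; see also~\cite{Gow,GM}. Our signature is an analogue that needs no averaging. Lemma~\ref{lem:top} is a standard argument, familiar from modular representation theory~\cite{Smith}. What we have not found elsewhere is the evaluation of the signature on $\tau(e)Ae$, and its use for Lie superalgebras.

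\section{Generalities on signatures}\label{sec:sig}

Put $\zeta=e^{\pi i/4}$, and write $a\sim b$ if $a=cb$ for some $c>0$. Traces are ordinary traces, and tensor products of superalgebras are graded. We use the following facts from Wedderburn theory; see~\cite{Wall} and~\cite[Sec.~3.1]{CW}.
\begin{itemize}
\item[(W1)] Let $V$ be an irreducible module of a real or complex superalgebra, with commutant $\D$. The image of the algebra is $\End_\D(V)$. It is a simple superalgebra, and each of its modules is a direct sum of copies of $V$ and $\Pi V$.
\item[(W2)] Over $\C$, this image is $\Mat_{a|b}(\C)$ if $V\not\cong\Pi V$, and $\mathrm Q(a)$ if $V\cong\Pi V$. We set $t(V)=0$ and $t(V)=1$, respectively. A tensor product of two such algebras is again one, and $t$ adds modulo $2$.
\item[(W3)] The real division superalgebras are those listed in Table~\ref{tab}.
\end{itemize}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
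\begin{tabular}{|c|l|c|}
\hline
 & $\D$ (with $\iota$ odd) & $(\sig\D_\eev,\ \sig\D_\ood)$\\ \hline
$0_\C$ & $\C$ & $(0,0)$\\
$1_\C$ & $\C\oplus\C\iota$, $\iota^2=1$, $\iota i=i\iota$ & $(0,0)$\\ \hline
$0_\R$ & $\R$ & $(1,0)$\\
$1_\R$ & $\R\oplus\R\iota$, $\iota^2=-1$ & $(1,-1)$\\
$2_\R$ & $\C\oplus\C\iota$, $\iota^2=-1$, $\iota i=-i\iota$ & $(0,-2)$\\
$3_\R$ & $\qH\oplus\qH\iota$, $\iota^2=1$, $\iota$ commutes with $\qH$ & $(-2,-2)$\\
$4_\R$ & $\qH$ & $(-2,0)$\\
$5_\R$ & $\qH\oplus\qH\iota$, $\iota^2=-1$, $\iota$ commutes with $\qH$ & $(-2,2)$\\
$6_\R$ & $\C\oplus\C\iota$, $\iota^2=1$, $\iota i=-i\iota$ & $(0,2)$\\
$7_\R$ & $\R\oplus\R\iota$, $\iota^2=1$ & $(1,1)$\\ \hline
\end{tabular}
\vspace{3mm}
\caption{Division superalgebras and the signatures of their trace forms}\label{tab}
\end{table}

\subsection{The signature of a superalgebra}
For a real symmetric or Hermitian form, $\sig$ denotes the number of positive squares minus the number of negative squares. For such a form on a superspace $M$, set
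\[
\sigma(M):=\sig(M_\eev)-i\,\sig(M_\ood).
\]
We equip a finite dimensional real superalgebra $S$ with the form $\tr(xy)$, where $\tr$ is the trace of left multiplication. On $A=S\otimes\C$, with complex conjugation $\tau$, this extends to the Hermitian form
\[
\langle x,y\rangle:=\tr(\tau(x)y),
\]
and $\sigma(A)=\sigma(S)$. If $S$ or $A$ is simple, then by (W1) the trace on any nonzero module is a positive multiple of $\tr$, so we may use it instead.

\begin{lem}\label{lem:sig}\leavevmode
\begin{itemize}
\item[\rm(i)] $\sigma(k_\R)\sim\zeta^k$ and $\sigma(k_\C)=0$.
\item[\rm(ii)] $\sigma(S\otimes S')=\sigma(S)\sigma(S')$.
\item[\rm(iii)] If $A$ is simple and $e\in A$ is a nonzero even idempotent, then $\sigma(\tau(e)Ae)\sim\sigma(A)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) On a division superalgebra, $\tr(x^2)$ is a positive multiple of the real part of $x^2$ for homogeneous $x$. This gives the last column of Table~\ref{tab}.

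(ii) Odd elements have trace zero, so the four spaces $S_a\otimes S'_b$ are mutually orthogonal. Each carries the product of the two trace forms, except that the sign is reversed on $S_\ood\otimes S'_\ood$. This agrees with $(-i)^2=-1$.

(iii) By (W2), there are homogeneous matrix units $e_{jk}\in A$, $1\le j,k\le n$, with $1=e_{11}+\dots+e_{nn}$ and $e=e_{11}+\dots+e_{mm}$. Set $A_{jk}:=\tau(e_{jj})Ae_{kk}$. The block $A_{jk}$ is orthogonal to every block other than $A_{kj}$. For $j\ne k$ we have $\sigma(A_{jk}\oplus A_{kj})=0$, since changing the sign on one summand negates the form. Moreover, $x\mapsto\tau(e_{k1})xe_{1k}$ is a parity preserving isometry from $A_{11}$ onto $A_{kk}$. Hence $\sigma(\tau(e)Ae)=m\sigma(A_{11})$ and $\sigma(A)=n\sigma(A_{11})$.
\end{proof}

\subsection{Real modules and their endotypes}
Let $W$ be an irreducible $\g g$-module. An isomorphism from $\overline W$ to $W$ or $\Pi W$ is the same as an even or odd antilinear bijection $\phi:W\to W$ commuting with $\g g^\R$. If one exists, we call $W$ \emph{self-conjugate}. By Schur's Lemma, $\phi$ is unique up to a scalar in each parity, and $\phi^2$ is a scalar. This scalar commutes with $\phi$, so it is real, and $(c\phi)^2=|c|^2\phi^2$. For $j=0,1$, let $\eps_j$ be the sign of $\phi^2$ for $\phi$ of parity $j$, with $\eps_j=0$ if there is no such $\phi$. The triple $(t(W),\eps_0,\eps_1)$ is the symmetry datum of~\cite{SSS}.

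\begin{thm}\label{thm:descent}
Theorem~\ref{thm:main}{\rm(i)} holds for every $\g g^\R$. If $W$ is not self-conjugate, then $\ET(W)=t(W)_\C$. Otherwise $\ET(W)=k_\R$, where $\zeta^k\sim\eps_0-i\eps_1$, and $k\equiv t(W)\bmod 2$.
\end{thm}

\begin{proof}
Since $V+iV$ is a $\g g$-submodule, $W$ is $V$ or $V\oplus iV\cong V\oplus V$. Every irreducible real module $V$ arises in this way from an irreducible quotient of $V\otimes\C$. The modules $W$ and $\overline W$ contain the same $V$. If $W'$ also contains $V$, then $W'$ is a quotient of $V\otimes\C\subseteq W\otimes_\R\C\cong W\oplus\overline W$, so it is isomorphic to $W$ or $\overline W$. This proves the bijection.

Let $\D=\ET(W)$. The commutant $R$ of $\g g^\R$ in $\End_\R(W)$ is $\D$ or $\Mat_2(\R)\otimes\D$. As $\sigma(\Mat_2(\R))=2$, we have $\sigma(R)\sim\sigma(\D)$. Write $R=L\oplus K$, where $L$ and $K$ consist of the linear and the antilinear maps. If $K=0$, then $R=L$ is the division superalgebra $t(W)_\C$, and so it equals $\D$.

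Suppose that $K\neq0$. The spaces $L$ and $K$ are orthogonal, and $\sigma(L)=0$ because multiplication by $i$ negates the form on $L$. Each nonzero homogeneous part of $K$ is a plane $\C\phi$, on which the form is definite with the sign of $\phi^2$. Thus $\sigma(R)=2(\eps_0-i\eps_1)\neq0$, and Lemma~\ref{lem:sig}(i) identifies $\D$. The index $k$ is odd exactly when $\phi$ exists in both parities, that is, when $t(W)=1$.

Finally, $W=V\oplus iV$ if and only if there is an even $\phi$ with $\phi^2=1$. This means $\eps_0=1$, or $k\in\{0,1,7\}$.
\end{proof}

\begin{rmk}
The same proof works for the abstract $\R$-linear abelian categories of~\cite[Sec.~2]{SSS}. There $W$ has a simple real subobject because its complexification $W\oplus\overline W$ has length two.
\end{rmk}

Let $A(W)$ be the image of $U(\g g)$ in $\End_\C(W)$. If $W$ is self-conjugate, then $\tau$ descends to $A(W)$, where it is given by $\tau(x)=\phi x\phi^{-1}$. The next statement is~\eqref{eq:key}.

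\begin{prp}\label{prp:key}
Let $\ET(W)=k_\R$. Then $\sigma(\tau(e)A(W)e)\sim\zeta^k$ for every nonzero even idempotent $e\in A(W)$.
\end{prp}

\begin{proof}
The $\tau$-fixed subalgebra $S\subseteq A(W)$ is the image of $U(\g g^\R)$. It acts faithfully on $V$, so $S=\End_\D(V)$. Let $e_0\in S$ be an even projection onto a homogeneous $\D$-line. Then $e_0Se_0\cong\D^{\rm op}$, which has the same trace form as $\D$. So the claim holds for $e_0$, and by Lemma~\ref{lem:sig}(iii) it holds for every $e$.
\end{proof}

\section{Endotypes for tensor products}\label{sec:tensor}

In this section we use Proposition~\ref{prp:key} with $e=1$. In the Brauer--Wall monoid, the product $k_{\mathbb F}\bullet l_{\mathbb F'}$ is $(k+l\bmod 8)_\R$ if $\mathbb F=\mathbb F'=\R$, and $(k+l\bmod 2)_\C$ otherwise.

\subsection{Direct sums}
Let $\g g=\g a\oplus\g a'$, and let $W$ be an irreducible $\g g$-module. Choose an irreducible $\g a$-submodule $Y$ and an irreducible $\g a'$-submodule $Y'$ of $W$. Then $W$ is the sum of the subspaces $xY$, for homogeneous $x\in U(\g a')$, and each of them is zero or a copy of $Y$ or $\Pi Y$. So $U(\g a)$ acts on $W$ through $A(Y)$, and likewise $U(\g a')$ acts through $A(Y')$. The tensor product of these algebras is simple by (W2), hence
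\[
A(W)\cong A(Y)\otimes A(Y'),\qquad t(W)\equiv t(Y)+t(Y')\bmod 2.
\]
In particular, up to parity, $W$ and the pair $(Y,Y')$ determine each other, and $W$ is a summand of $Y\otimes Y'$.

\begin{thm}\label{thm:sum}
If $\tau$ preserves $\g a$ and $\g a'$, then $\ET(W)=\ET(Y)\bullet\ET(Y')$.
\end{thm}

\begin{proof}
The module $\overline W$ corresponds to $(\overline Y,\overline{Y'})$, so $W$ is self-conjugate if and only if $Y$ and $Y'$ both are. In that case apply Lemma~\ref{lem:sig}(ii). Otherwise use the additivity of $t$.
\end{proof}

\subsection{Realified Lie superalgebras}
Let $\g g^\R$ be a complex Lie superalgebra $\g a$, viewed as a real one. Then $\g g=\g a\oplus\g a^c$ and $\tau$ exchanges the summands. Here the superscript $c$ indicates the opposite complex structure.

\begin{thm}\label{thm:realified}
If $Y'$ is isomorphic to $Y^c$ or $\Pi Y^c$, then $\ET(W)=0_\R$. Otherwise $\ET(W)=t_\C$ with $t\equiv t(Y)+t(Y')\bmod 2$.
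\end{thm}

\begin{proof}
The module $\overline W$ corresponds to $(Y'^c,Y^c)$, so the hypothesis says that $W$ is self-conjugate. In that case $A(W)=A\otimes A^c$ with $A=A(Y)$, and $\tau(x\otimes y^c)=(-1)^{|x||y|}y\otimes x^c$. Choose a homogeneous basis $(x_j)$ of $A$ with $\tr(x_jx_k)=\delta_{jk}$. Then
\[
\langle x_j\otimes x_k^c,\ x_l\otimes x_m^c\rangle
=(-1)^{|x_j||x_k|+|x_j||x_l|}\,\delta_{kl}\delta_{jm}=\delta_{kl}\delta_{jm}.
\]
The even vectors $x_j\otimes x_j^c$ contribute $1$ each to $\sigma$, and the other basis vectors cancel in pairs. So $\sigma(A(W))=\dim A>0$.
\end{proof}

\subsection{Clifford-type Lie superalgebras}
Let $\g h$ be a Lie superalgebra with $[\g h_\eev,\g h]=0$ and with an antilinear involution $\tau$. For $\lambda\in\g h_\eev^*$, set $\bar\lambda(h):=\overline{\lambda(\tau(h))}$, and set $B_\lambda(x,y):=\lambda([x,y])$ for $x,y\in\g h_\ood$. By Schur's Lemma, $\g h_\eev$ acts on an irreducible $\g h$-module $X$ by some weight $\lambda$.

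\begin{prp}\label{prp:clifford}
The weight $\lambda$ determines $X$ up to parity, and $t(X)\equiv\rank B_\lambda\bmod 2$. The module $X$ is self-conjugate if and only if $\bar\lambda=\lambda$. In that case $\sigma(A(X))\sim\zeta^{q-p}$, where $B_\lambda$ has $p$ positive and $q$ negative squares on $\g h_\ood^\R$.
\end{prp}

\begin{proof}
The algebra $U(\g h)$ acts through the Clifford algebra of $B_\lambda$, in which the radical of $B_\lambda$ generates a nilpotent ideal. The quotient by this ideal is $\mathrm Q(1)^{\otimes\rank B_\lambda}$. It is simple, so it is $A(X)$. The weight of $\overline X$ is $\bar\lambda$. If $\bar\lambda=\lambda$, the real form of $A(X)$ is $(7_\R)^{\otimes p}\otimes(1_\R)^{\otimes q}$, and Lemma~\ref{lem:sig} applies.
\end{proof}

\section{Highest weight spaces and reductions}\label{sec:red}

\subsection{Triangular decompositions}
Let $\g g=\g u^-\oplus\g l\oplus\g u$ be a vector space decomposition into subalgebras, with $\g l$ normalizing $\g u$ and $\g u^-$. We call it \emph{admissible} if $\g u$ and $\g u^-$ act nilpotently on every $\g g$-module. By Engel's theorem for Lie superalgebras, it is enough that their even elements act by nilpotent operators, since $x^2=\frac12[x,x]$ for odd $x$. Let $\HC:U(\g g)\to U(\g l)$ be the projection along $\g u^-U(\g g)+U(\g g)\g u$.

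\begin{lem}\label{lem:top}
Assume admissibility. Let $W$ be irreducible, and let $X:=W^{\g u}$ be the subspace killed by $\g u$.
\begin{itemize}
\item[\rm(i)] $X$ is an irreducible $\g l$-module, and $W=X\oplus\g u^-W$.
\item[\rm(ii)] The projection $e$ onto $X$ lies in $A(W)$, and $exe=\HC(x)e$ for $x\in U(\g g)$. Thus $eA(W)e=A(X)$.
\item[\rm(iii)] $t(W)=t(X)$, and $X$ determines $W$ up to isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
By nilpotence, $X\ne0$ and $\g u^-W\neq W$. For any irreducible $\g l$-submodule $Y\subseteq X$ we have $W=U(\g u^-)Y=Y+\g u^-W$, so $Y\not\subseteq\g u^-W$. Therefore $X\cap\g u^-W=0$ and $X=Y$. This proves (i).

Both summands are stable under the commutant of $\g g$, so $e\in A(W)$ by (W1). The formula in (ii) follows from $\g ue=0=e\g u^-$.

A nonzero even corner of $\Mat_{a|b}(\C)$ or $\mathrm Q(a)$ is an algebra of the same kind, so $t(W)=t(X)$. Since $A(W)$ is simple, $x\in U(\g g)$ kills $W$ if and only if $eaxbe=0$ for all $a,b\in U(\g g)$, that is, if and only if every $\HC(axb)$ kills $X$. So $X$ determines $W$ up to parity. It also determines the parity, because $W\cong\Pi W$ whenever $X\cong\Pi X$.
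\end{proof}

We now apply Proposition~\ref{prp:key} to this idempotent. The involution $\tau$ need not preserve the decomposition.

\begin{prp}\label{prp:local}
In the setting of Lemma~\ref{lem:top}, let $\ET(W)=k_\R$ and $X':=W^{\tau(\g u)}$. Let $T\in A(W)$ be homogeneous with $TX'=X$. Then $\sigma(\tau(T)A(X))\sim\zeta^k$, where the form is
\begin{equation}\label{eq:local}
\langle\tau(T)ae,\ \tau(T)be\rangle=\tr_X\big(T\,\tau(a)\,\tau(T)\,b\big),\qquad a,b\in U(\g l).
\end{equation}
\end{prp}

\begin{proof}
The map $\phi$ exchanges $X$ and $X'$. Hence $\dim X=\dim X'$, the element $\tau(e)$ is a projection onto $X'$, and $\tau(T)X=X'$. With $A=A(W)$, left multiplication by $\tau(T)$ and by $T$ gives injections $eAe\to\tau(e)Ae\to eAe$. So $\tau(e)Ae=\tau(T)A(X)$. Formula~\eqref{eq:local} holds because $\tau(e)$ is the identity on $X'$ and $\tau(a)$ preserves $X'$.
\end{proof}

\subsection{The triangular reduction}

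\begin{thm}\label{thm:reduction}
Assume admissibility, and suppose that $\tau$ preserves $\g u$ and $\g q:=\g l\oplus\g u$. Let $\tau$ act on $\g l\cong\g q/\g u$. Then $W\mapsto W^{\g u}$ is injective on isomorphism classes of irreducible modules and commutes with conjugation, and $\ET(W)=\ET(W^{\g u})$.
\end{thm}

\begin{proof}
Clearly $\overline W^{\,\g u}=\overline X$. By Lemma~\ref{lem:top}(iii), $W$ is self-conjugate if and only if $X$ is, and $t(W)=t(X)$. In the self-conjugate case take $T=1$. Then~\eqref{eq:local} is the trace form of $A(X)$.
\end{proof}

The theorem applies when $\g u$, $\g l$, $\g u^-$ are the sums of the eigenspaces of a hyperbolic element $x_\circ$ with positive, zero and negative eigenvalue. Indeed, on any module, $\g u$ raises and $\g u^-$ lowers the real parts of the generalized eigenvalues of $x_\circ$.

\subsection{The reductive reduction}\label{subsec:reductive}
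By definition, $\ET(W)$ does not change when we divide $\g g^\R$ by an ideal that kills $V$. If $\g g$ is a Lie algebra, then the ideal $[\g g,\rad\g g]$ acts nilpotently on every module and trivially on the irreducible ones, and the quotient by it is reductive~\cite[Ch.~I, \S\S5--6]{Bourbaki}. So real Lie algebras reduce to reductive ones.

\section{Computing $\ET(W)$ for basic type and type $\mathbf Q(n)$}\label{sec:hw}

In this section $\g g$ is of basic type, of type $\mathbf Q(n)$, or a reductive Lie algebra. Let $\g h$ be a $\tau$-stable Cartan subalgebra, and let $\g b=\g h\oplus\g n$ be any Borel subalgebra containing it. We need only the following structure theory; see~\cite[Chs.~1--2]{CW} and~\cite[Ch.~3]{Musson}.
\begin{itemize}
\item[(B1)] $\g g_\eev$ is reductive, $[\g h_\eev,\g h]=0$, and $\g g=\g n^-\oplus\g h\oplus\g n$. The even elements of $\g n$ and $\g n^-$ are nilpotent elements of $[\g g_\eev,\g g_\eev]$.
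\item[(B2)] Two Borel subalgebras containing $\g h$ with the same even part are joined by a chain of odd reflections. If $\g h_\ood\ne0$, they coincide and we take the empty chain. An odd reflection replaces $\g n=\g g_\alpha\oplus\g m$ by $\g g_{-\alpha}\oplus\g m$. Here $\g g_{\pm\alpha}$ are odd abelian subalgebras normalizing $\g m$, and $\alpha([\g g_\alpha,\g g_{-\alpha}])=0$.
\end{itemize}
The root spaces in (B2) are two-dimensional for $\g{sl}(2|2)$ and $\g{psl}(2|2)$, and one-dimensional otherwise. This distinction will play no role.

By (B1) the decomposition is admissible. Let $W$ be irreducible, let $X=W^{\g n}$, and let $\lambda\in\g h_\eev^*$ be the weight of $X$, which is the highest weight of $W$. By Lemma~\ref{lem:top} and Proposition~\ref{prp:clifford}, $\lambda$ determines $W$ up to parity.

\subsection{Odd reflections and the scalar $c_\lambda$}
Let $G$ be the simply connected group with Lie algebra $[\g g_\eev,\g g_\eev]$, and let $H$ be the maximal torus given by $\g h_\eev$. The involution $\tau$ integrates to $G$. Being generated by exponentials, $G$ acts on $W$ by elements of $A(W)$, and this is compatible with $\tau$ when $W$ is self-conjugate. Choose $w\in N_G(H)$ with $\Ad_w\g b_\eev=\tau(\g b_\eev)$, and set
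\[
\tau_w:=\Ad_{w^{-1}}\circ\,\tau,\qquad z:=w^{-1}\tau(w^{-1}).
\]
Then $\tau_w^2=\Ad_z$ preserves $\g h_\eev$ and $\g b_\eev$. Hence $z\in H$, and $\tau_w$ restricts to an involution of $\g h$.

Choose a chain of odd reflections, with roots $\alpha_1,\dots,\alpha_m$, leading from $\g b$ to $\tau_w(\g b)$. Starting from $\lambda_0:=\lambda$, define for $j=1,\dots,m$:
\begin{itemize}
\item $r_j$, the rank of the pairing $\lambda_{j-1}([x,y])$ on $\g g_{\alpha_j}\times\g g_{-\alpha_j}$;
\item $E_j$, a product of $r_j$ elements of $\g g_{\alpha_j}$ that are linearly independent modulo the kernel of this pairing (so $E_j=1$ if $r_j=0$);
\item $\lambda_j:=\lambda_{j-1}-r_j\alpha_j$.
\end{itemize}
With $E:=E_1\cdots E_m$ and $r:=r_1+\dots+r_m$, put
\[
\lambda_{\mathsf B}:=w\lambda_m,\qquad D_\lambda:=E\,\tau_w(E),\qquad c_\lambda:=\lambda(\HC(D_\lambda))\,\lambda(z).
\]
In the last factor $\lambda$ is viewed as a character of $H$. If $m=0$, then $D_\lambda=1$ and $c_\lambda=\lambda(z)$.

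\begin{lem}\label{lem:odd}
The space $X'=W^{\tau(\g n)}$ has weight $\lambda_{\mathsf B}$, and $T:=Ew^{-1}$ maps it onto $X$. In particular, the $\g b$-highest weight of $\overline W$ is $\overline{\lambda_{\mathsf B}}$.
\end{lem}

\begin{proof}
The element $w^{-1}$ maps $X'$ onto the highest weight space for $\tau_w(\g b)$. So it suffices to treat a single odd reflection, and then $\g h_\ood=0$ and highest weight spaces are lines.

Let $v$ be a highest weight vector of weight $\mu$ for $\g n=\g g_\alpha\oplus\g m$. Let $x_1\cdots x_s$ be the chosen product, and take $y_1,\dots,y_s\in\g g_{-\alpha}$ with $\mu([x_a,y_b])=\delta_{ab}$. By (B2), every vector obtained from $v$ by applying elements of $\g g_{\pm\alpha}$ is killed by $\g m$, and $[\g g_\alpha,\g g_{-\alpha}]$ acts on it through $\mu$. Hence $v':=y_s\cdots y_1v$ satisfies $x_1\cdots x_sv'=v$. If $y\in\g g_{-\alpha}$ lies in the kernel of the pairing, then $yv$ is killed by $\g n$ and its parity is opposite to that of $v$, so $yv=0$. Such $y$ and the $y_b$ span the abelian algebra $\g g_{-\alpha}$, so $\g g_{-\alpha}v'=0$. Thus $v'$ is the new highest weight vector, and its weight is $\mu-s\alpha$.
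\end{proof}

\begin{thm}\label{thm:hw}\leavevmode
\begin{itemize}
\item[\rm(i)] If $\lambda_{\mathsf B}\ne\bar\lambda$, then $\ET(W)=t_\C$ with $t\equiv\rank B_\lambda\bmod 2$.
\item[\rm(ii)] If $\lambda_{\mathsf B}=\bar\lambda$, then $c_\lambda$ is real and nonzero, and $\ET(W)=k_\R$ with
\[
k\equiv q-p+\begin{cases}0&r\text{ even}\\6&r\text{ odd}\end{cases}
\;+\begin{cases}0&c_\lambda>0\\4&c_\lambda<0\end{cases}\pmod 8 .
\]
Here $B_\lambda$ has $p$ positive and $q$ negative squares on the $\tau_w$-fixed part of $\g h_\ood$.
\end{itemize}
\end{thm}

When $\g h_\ood=0$ we have $t=p=q=0$. The endotypes $0_\R,2_\R,4_\R,6_\R$ then correspond to $(r\bmod 2,\ \mathrm{sgn}\,c_\lambda)=(0,+),(1,-),(0,-),(1,+)$. In type $\mathbf Q(n)$ we have $r=0$, and the condition $\lambda_{\mathsf B}=\bar\lambda$ reads $\lambda=\overline{\lambda\circ\tau_w}$. These are the two main formulas of~\cite[Sec.~6]{SSS}.

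\begin{proof}
By Lemma~\ref{lem:odd}, $W$ is self-conjugate if and only if $\lambda_{\mathsf B}=\bar\lambda$. Since $t(W)=t(X)$, Proposition~\ref{prp:clifford} gives (i).

For (ii), apply Proposition~\ref{prp:local} with $T=Ew^{-1}$. The element
\begin{equation}\label{eq:TT}
T\tau(T)=Ew^{-1}\tau(E)\tau(w^{-1})=D_\lambda z
\end{equation}
maps $X$ onto itself, and by Lemma~\ref{lem:top}(ii) it acts there by $c_\lambda$. So $c_\lambda\neq0$, and $c_\lambda\dim X=\langle\tau(T)e,\tau(T)e\rangle$ is real.

If $\g h_\ood=0$, then $\tau(T)A(X)$ is a line of parity $r$, and the form on it has the sign of $c_\lambda$. If $\g h_\ood\neq0$, then $T=w^{-1}$ and $T\tau(a)\tau(T)=\tau_w(a)z$. So~\eqref{eq:local} is $c_\lambda$ times the trace form of $A(X)$ with respect to $\tau_w$, whose signature is given by Proposition~\ref{prp:clifford}. In both cases
\[
\zeta^k\sim c_\lambda\,(-i)^{r\bmod 2}\,\zeta^{q-p}.\qedhere
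\]
\end{proof}

\subsection{Kostant's cascade}
A root $\beta$ of $\g g_\eev$ is \emph{imaginary} if $\bar\beta=-\beta$. Then $\tau$ preserves the corresponding copy of $\g{sl}_2$, and we can choose a standard triple $x_\beta,h_\beta,y_\beta$ with $\tau(x_\beta)=\mp y_\beta$. The root is \emph{compact} for the upper sign, where the real form is $\g{su}(2)$, and \emph{noncompact} for the lower sign, where it is $\g{su}(1,1)$.

Suppose that there is a $\tau$-fixed $h_\circ\in\g h_\eev$ with $\alpha(h_\circ)\geq0$ for every positive root $\alpha$ of $\g g_\eev$, with equality exactly for the imaginary ones. This holds for the $\tau$-compatible Borel subalgebras of~\cite[Sec.~7]{SSS}. The \emph{cascade} of the imaginary root system is formed by taking the highest roots of its irreducible components, passing to the roots orthogonal to them, and repeating. Its elements are strongly orthogonal, and the product of their reflections is the longest element $w_\circ$ of the imaginary Weyl group~\cite{Kostant}.

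\begin{cor}\label{cor:cascade}
One can take for $w$ a representative of $w_\circ$ such that
\[
c_\lambda=(-1)^{N}\lambda(\HC(D_\lambda)),\qquad N:=\sum_\beta\lambda(h_\beta),
\]
where $\beta$ runs over the compact roots of the cascade. If $\g g$ is a reductive Lie algebra, then $\ET(W)=0_\C$ unless $w_\circ\lambda=\bar\lambda$. In that case $\ET(W)=0_\R$ for even $N$, and $\ET(W)=4_\R$ for odd $N$.
\end{cor}

\begin{proof}
Both $w_\circ$ and $\tau$ fix $h_\circ$, and both send the positive imaginary roots to the negative ones. So they move $\g b_\eev$ to the same Borel subalgebra. Let $w$ be the product, over the cascade, of the elements $w_\beta=\exp\frac\pi2(x_\beta-y_\beta)$. They commute by strong orthogonality. If $\beta$ is noncompact, then $\tau(w_\beta)=w_\beta^{-1}$, and $\beta$ contributes $1$ to $z$. If $\beta$ is compact, then $\tau(w_\beta)=w_\beta$, and $\beta$ contributes $w_\beta^{-2}=\exp(\pi ih_\beta)$. Hence $\lambda(z)=(-1)^N$.
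\end{proof}

\begin{rmk}\label{rmk:correction}
In~\cite[Sec.~7]{SSS} the sum runs over the whole cascade. The two formulas agree for a maximally split Cartan subalgebra, since all imaginary roots are then compact~\cite[Prop.~6.70]{Knapp}. In general the restriction to compact roots is needed. For $\g{sl}(2,\R)$ with a compact Cartan subalgebra, the full sum equals $1$ on the standard module, although this module is defined over $\R$.
\end{rmk}

\section{Computing $\ET(W)$ for Cartan type and type $\mathbf P(n)$}\label{sec:cartan}

Let $\g g$ be of Cartan type or of type $\mathbf P(n)$. It has a standard decomposition $\g g=\bigoplus_{k\ge-1}\g g^k$, where $\g g^k$ has parity $k$. This is a $\mathbb Z$-grading except for $\tilde{\mathbf S}(n)$. In that case the part of degree $\geq0$ is the same as in $\mathbf S(n)$, and $\g g^{-1}$ is spanned by the vector fields $(1+\xi_1\cdots\xi_n)\partial_j$. Put
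\[
\g l=\g g^0,\qquad \g u=\bigoplus_{k\ge1}\g g^k,\qquad \g q=\g l\oplus\g u.
\]
The following facts are part of the standard description of these algebras~\cite[Chs.~2--3]{Kac}.
\begin{itemize}
\item[(C1)] $\g l$ is a reductive Lie algebra, $\g g^1$ generates $\g u$, and $[\g l,\g g^k]=\g g^k$ for $k\ge2$. If $\g g^2\ne0$, then $[\g g^2,\g g^{-1}]=\g g^1$.
\item[(C2)] If $\g g^2=0$, then either one of $\g g^{\pm1}$ is zero, or they are irreducible $\g l$-modules of different dimensions. The only exceptions are $\mathbf W(2)\cong\g{sl}(2|1)$ and $\mathbf H(4)\cong\g{psl}(2|2)$.
\end{itemize}
By (C1) we have $\g u_\eev=[\g g_\eev,\rad\g g_\eev]$. This ideal is $\tau$-stable, and it acts nilpotently on every module (Subsection~\ref{subsec:reductive}).

\begin{lem}\label{lem:stable}
Unless $\g g$ is $\mathbf W(2)$ or $\mathbf H(4)$, every $\tau$ preserves $\g u$ and $\g q$.
\end{lem}

\begin{proof}
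If $\g g^2\neq0$, then by (C1) $\g u$ is the subalgebra generated by $[\g u_\eev,\g g_\ood]$. If $\g g^2=0$, then $\tau$ preserves $\g u=\g g^1$ by (C2). In both cases $\g q=\g g_\eev+\g u$.
\end{proof}

The two exceptions are of basic type, so all their real forms are covered by Theorem~\ref{thm:hw}.

\begin{thm}\label{thm:cartan}
Suppose that $\tau$ preserves $\g u$ and $\g q$, and let $W$ be irreducible.
\begin{itemize}
\item[\rm(i)] If $\g g\ne\tilde{\mathbf S}(n)$, then $\ET(W)=\ET(W^{\g u})$. It is $0_\R$, $4_\R$ or $0_\C$, and is given by Theorem~\ref{thm:hw} for the reductive Lie algebra $\g l$.
\item[\rm(ii)] If $\g g=\mathbf W(n)$, then $\ET(W)=0_\R$ when the centre of $\g l^\R$ acts on $W^{\g u}$ by real scalars, and $\ET(W)=0_\C$ otherwise.
\item[\rm(iii)] If $\g g=\mathbf S(n)$ or $\tilde{\mathbf S}(n)$, then $\ET(W)=0_\R$.
\end{itemize}
\end{thm}

\begin{proof}
The decomposition with $\g u^-=\g g^{-1}$ is admissible, because $\g u_\eev$ acts nilpotently and $\g u^-$ is odd. So (i) follows from Theorem~\ref{thm:reduction}.

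In (ii) and (iii), $\g l^\R=\g q^\R/\g u^\R$ acts faithfully on the $n$-dimensional real space $\g g^\R/\g q^\R$. Hence it is $\g{gl}(n,\R)$ for $\mathbf W(n)$, and $\g{sl}(n,\R)$ in the other two cases. For these split algebras we can take $\tau(\g b)=\g b$ and $w=1$ in Theorem~\ref{thm:hw}. Then $c_\lambda=1$, and $\lambda$ is real on the coroots. This proves the claims for $\mathbf W(n)$ and $\mathbf S(n)$.

For $\tilde{\mathbf S}(n)$, let $\g h^\R$ be a split Cartan subalgebra of a Levi subalgebra $\g{sl}(n,\R)$ of $\g g_\eev^\R$. Its complexification is conjugate to the diagonal subalgebra of $\g g^0$. The weights of the latter on $\g g$ have the form $\epsilon_{i_1}+\dots+\epsilon_{i_k}-\epsilon_j$, with distinct $i_1,\dots,i_k$ and $k<n$. Such a weight is zero only if $k=1$ and $i_1=j$. So a generic element of $\g h^\R$ is hyperbolic with centralizer $\g h^\R$. Theorem~\ref{thm:reduction} reduces $W$ to a one-dimensional $\g h$-module. Its weight occurs in an $\g{sl}(n,\R)$-module and is therefore real, so the endotype is $0_\R$.
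\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Theorem~\ref{thm:descent}. The generators of $\mathcal M$ are covered by Theorems~\ref{thm:realified}, \ref{thm:hw} and~\ref{thm:cartan}, together with Lemma~\ref{lem:stable} and Subsection~\ref{subsec:reductive}. The three rules of Definition~\ref{dfn:M} are covered by Theorem~\ref{thm:sum}, Subsection~\ref{subsec:reductive} and Theorem~\ref{thm:reduction}, respectively.
\end{proof}

\section{Examples}

\begin{ex}
This example is also worked out in~\cite[Sec.~9]{SSS}. Let $\g g=\g{gl}(1|1)$, with $\tau(E_{jj})=-E_{jj}$, $\tau(E_{12})=-iE_{21}$ and $\tau(E_{21})=-iE_{12}$. Take the upper triangular Borel subalgebra, and let $\lambda=(a,b)$ with $a+b\neq0$. Then $w=1$, $r=1$ and $\lambda_{\mathsf B}=(a-1,b+1)$. So $W$ is self-conjugate exactly when $\mathrm{Re}\,a=-\mathrm{Re}\,b=\frac12$. In that case $D_\lambda=-iE_{12}E_{21}$ and $c_\lambda=\mathrm{Im}(a+b)$. The endotype is $6_\R$ if $c_\lambda>0$, and $2_\R$ if $c_\lambda<0$.

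As a check, the real odd elements $E_{12}-iE_{21}$ and $iE_{12}-E_{21}$ anticommute on $W$, and each has square $c_\lambda$. So the real form of $A(W)$ is a Clifford algebra, with $\sigma=(1\mp i)^2=\mp2i$ according to the sign of $c_\lambda$.
\end{ex}

\begin{ex}
Let $\g g^\R=\g q(n,\R)$, with the standard Borel subalgebra. Then $w=1$, $c_\lambda=1$ and $B_\lambda=\mathrm{diag}(2\lambda_1,\dots,2\lambda_n)$. If some $\lambda_j$ is not real, then $\ET(W)=t_\C$, where $t$ is the number of nonzero $\lambda_j$ modulo $2$. Otherwise $\ET(W)=k_\R$ with
\[
k\equiv\#\{j:\lambda_j<0\}-\#\{j:\lambda_j>0\}\pmod 8 .
\]
\end{ex}

\end{document}
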